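\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title[Positive entropy and invariant subspaces]{Positive entropy and invariant subspaces for linear operators on Hilbert and Fr\'echet spaces}
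\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a continuous linear operator on a separable Hilbert space which preserves a probability measure of positive entropy has a non-trivial closed invariant subspace. No moment or growth condition is assumed. The same holds on closed subspaces of $L^1$ and on nuclear Fr\'echet spaces. More precisely, either the unimodular eigenvalues have positive Lebesgue measure, or every closed subspace of finite codimension contains an infinite-dimensional closed invariant subspace. On an arbitrary separable Fr\'echet space the dichotomy holds with asymptotic pairs in place of eigenvalues. The main tool is a spectral representation, continuous for convergence in measure, of stationary processes with positive entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a continuous self-map of a metric space $(X,d)$. Two points $x,y$ are asymptotic if $d(T^nx,T^ny)\to0$, and they form a Li-Yorke pair if
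\[
\liminf_{n\to\infty}d(T^nx,T^ny)=0<\limsup_{n\to\infty}d(T^nx,T^ny).
\]
After \cite{LY}, the map is called Li-Yorke chaotic if some uncountable set has only Li-Yorke pairs of distinct points. When $X$ is compact, positive entropy produces pairs of both kinds. Blanchard, Glasner, Kolyada and Maass \cite{BGKM} showed that it implies Li-Yorke chaos, and Downarowicz \cite{D} strengthened the conclusion to distributional chaos of type $2$. Blanchard, Host and Ruette \cite{BHR} showed that it forces the existence of distinct asymptotic points.

For a continuous linear operator, the various kinds of chaos are reflected in the orbits of single vectors, see \cite{BBMP11,BBMP13,BBPW}. In \cite{JL}, Jiang and Li derived this theory from the study of asymptotic and proximal relations in topological dynamics, and extended much of it to endomorphisms of completely metrizable groups. Entropy is not considered there. It is natural to continue their comparison of the two subjects by asking what positive entropy forces on the linear structure of an operator. In this paper an operator has \emph{positive entropy} if it preserves a Borel probability measure of positive Kolmogorov-Sinai entropy. There are many such operators. For instance, Glasner and Weiss \cite{GW} found a Hilbert space operator which models every aperiodic ergodic automorphism.

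The classical link between invariant measures and linear structure goes through the covariance, and so it needs second moments. On a Hilbert space, a non-trivial invariant measure with a second moment yields unimodular eigenvectors, see Flytzanis \cite{F}, Bayart and Grivaux \cite{BG}, and \cite[Chapter 5]{BM}. Grivaux \cite{G} proved that almost every point of the unit circle is an eigenvalue if the operator models all ergodic systems, invertible or not, by fully supported measures with a second moment. The situation without moments is raised in \cite[Section 7]{GMM}. It is quite different: a Hilbert space operator of positive entropy may have all its non-zero orbits unbounded (Example~\ref{ex:unbounded}). It then has neither unimodular eigenvalues nor non-trivial asymptotic pairs.

Our main result is that some linear structure always remains. \emph{On a separable Hilbert space, on a closed subspace of $L^1[0,1]$, and on a nuclear Fr\'echet space, every operator of positive entropy has a non-trivial closed invariant subspace.} This is a linear counterpart of the theorem of Blanchard, Host and Ruette, for it says that there are two distinct vectors whose forward orbits are indistinguishable to some non-zero functional. Operators without non-trivial closed invariant subspaces exist on $\ell^1$ by Read \cite{R} and on a nuclear Fr\'echet space by Atzmon \cite{A}. By our theorem, all invariant measures of such operators have zero entropy. In contrast with the invariant subspace theorems of Lomonosov \cite{L}, Brown, Chevreau and Pearcy \cite{BCP} and Wermer \cite{W}, the hypothesis involves no compactness, no bound on the norm and no bound on the growth of orbits.

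Section~\ref{sec:pre} collects the tools we need.

Section~\ref{sec:proc} deals with measure-preserving systems. We show that the closed linear span in $L^0$ of a finite-dimensional process of positive entropy admits a non-zero continuous map to $L^0$ of the circle which turns the shift into multiplication by $z$ (Theorem~\ref{thm:spectral}). To replace moments, we condition on a factor of small entropy which records the large values of the process. We then use martingale differences, as in the Rokhlin-Sinai theorem on Lebesgue spectrum \cite{Ro}, and work over the crossed product of that factor. Modules over such crossed products were used in entropy theory by Hayes \cite{H}. As a by-product, an ergodic automorphism of positive entropy has no finite cyclic set in $L^1$. Iwanik \cite{I} proved this in $L^p$ for $p>1$, and the problem for $p=1$ goes back to Thouvenot.

Section~\ref{sec:frechet} treats operators on Fr\'echet spaces. Either every closed subspace of finite codimension contains a non-zero closed invariant subspace, or finitely many functionals distinguish all orbits. In the second case, positive entropy gives an orbit which is homoclinic to zero (Theorem~\ref{thm:homoclinic}), as it does for the expansive algebraic actions studied by Lind and Schmidt \cite{LS}. On the spaces listed above it gives a set of unimodular eigenvalues of positive Lebesgue measure (Theorem~\ref{thm:main}).

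Section~\ref{sec:hilbert} sharpens the dichotomy for Hilbert spaces. Unless the unimodular eigenvalues have positive measure, every closed subspace of finite codimension contains a closed invariant subspace on which the operator still has positive entropy and is distributionally chaotic of type $1$ (Theorem~\ref{thm:hilbert}). Two examples show that neither alternative can be omitted.

\section{Preliminaries}\label{sec:pre}

Scalars are complex unless stated otherwise. We write $\T$ for the unit circle, $m$ for its normalized Lebesgue measure and $z$ for the identity function on $\T$.

\subsection{Convergence in measure}
For a probability measure $\nu$, let $L^0(\nu)$ be the space of classes of finite measurable functions with the topology of convergence in measure. This topology is complete and is defined by
\[
[g]_\nu=\int\min(1,|g|)\,d\nu .
\]
The following factorization theorem is used only in Theorem~\ref{thm:homoclinic}. See \cite{M} or \cite[Chapter VI]{GR}.

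\begin{thm}[Nikishin, Maurey]\label{thm:NM}
Let $H$ be a Hilbert space and let $\theta\colon H\to L^0(m)$ be continuous and linear. There is a measurable function $w>0$ on $\T$ such that $\|w\,\theta h\|_{L^2(m)}\le\|h\|$ for all $h\in H$.
\end{thm}

\subsection{Entropy}
A \emph{system} $(\Omega,\cB,\nu,\varphi)$ is an invertible measure-preserving transformation of a standard probability space. It need not be ergodic. A \emph{factor} is a $\sigma$-algebra $\cE\subset\cB$ with $\varphi^{-1}\cE=\cE$, and $h(\cE)$ is the entropy of $\varphi$ on $\cE$. All $\sigma$-algebras are taken modulo null sets. The factor \emph{generated} by a family of functions is the smallest factor for which they are measurable.

We need two standard facts on Pinsker factors. See \cite{Ro}, and \cite{Z} for the relative theory.

\begin{thm}\label{thm:pinsker}
Let $(\Omega,\cB,\nu,\varphi)$ be a system.
\begin{enumerate}
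\item For every factor $\cE$ of finite entropy there is a largest factor $\Pi(\cE)\supset\cE$ with $h(\Pi(\cE))=h(\cE)$. For every finite partition $\alpha$,
\[
\bigcap_{k\in\Z}\Bigl(\cE\vee\bigvee_{j\le k}\varphi^{-j}\alpha\Bigr)\subset\Pi(\cE).
\]
\item In the product of the system with the uniform Bernoulli shift on $\{-1,1\}^\Z$, every factor of zero entropy is contained in $\cB$.
\end{enumerate}
\end{thm}

For a factor $\cE$ and $g\in L^0(\nu)$, put $|g|_\cE=\E(|g|^2\mid\cE)^{1/2}$. If $|g|_\cE<\infty$ almost everywhere and $\xi\in L^2(\nu)$, then $\E(g\xi\mid\cE)$ is defined by restriction to the sets $\{|g|_\cE\le t\}$, $t>0$.

\subsection{Crossed products}
Let $\cE$ be a factor of a system. The crossed product $\cN=L^\infty(\cE)\rtimes\Z$ is a von Neumann algebra generated by $L^\infty(\cE)$ and a unitary $u$ with $ufu^*=f\circ\varphi$. It has a faithful normal tracial state given by $\tau(\sum_jf_ju^j)=\int f_0\,d\nu$. Its completion $L^2(\cN)$ for the norm $\|a\|_2=\tau(aa^*)^{1/2}$ consists of the series $\sum_{j\in\Z}f_ju^j$ with
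\[
\Bigl\|\sum_jf_ju^j\Bigr\|_2^2=\sum_j\int|f_j|^2\,d\nu<\infty.
\]

Let $\cU$ be the $*$-algebra of closed densely defined operators affiliated with $\cN$. It contains $L^2(\cN)$ and all finite $\cE$-measurable functions. Since $u$ has distribution $m$, the map $f\mapsto f(u)$ embeds the algebra $L^0(m)$ into $\cU$. The topology of \emph{convergence in measure} on $\cU$ has as basic neighborhoods of zero the sets
\[
\{a\in\cU\colon \|ap\|\le\eps\text{ for some projection }p\in\cN\text{ with }\tau(1-p)\le\eps\}.
\]
We use the following facts, valid for every von Neumann algebra with a faithful normal tracial state. See \cite{N} and \cite[Chapters V and IX]{Ta}.
\begin{enumerate}
\item[(N1)] $\cU$ is a Hausdorff topological $*$-algebra. If $a_n\to0$ in measure and $b_n\in\cN$ are contractions, then $b_na_n\to0$ in measure.
\item[(N2)] Convergence in $L^2(\cN)$ implies convergence in measure. The converse holds for sequences bounded in operator norm.
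\item[(N3)] The range projection $Q$ of a finite matrix $V$ over $\cU$ is a matrix over $\cN$. It satisfies $QV=V$, and $Q=VV'$ for some matrix $V'$ over $\cU$.
\item[(N4)] If projections $Q_r$ in a matrix algebra over $\cN$ increase to $Q$, and $J$ is a projection with $Q_r\wedge J=0$ for all $r$, then $Q\wedge J=0$.
\end{enumerate}
Here (N3) follows from the polar decomposition, and (N4) from the formula $\tau(Q\wedge J)=\tau(Q)+\tau(J)-\tau(Q\vee J)$.

\begin{lem}\label{lem:series}
Let $f=(f_j)_{j\in\Z}$ be $\cE$-measurable functions with $|f|:=(\sum_j|f_j|^2)^{1/2}<\infty$ almost everywhere. Then $a=\sum_jf_ju^j$ converges in measure, $a=0$ only if $f=0$, and $ua=\sum_j(f_{j-1}\circ\varphi)u^j$. Moreover, $a\to0$ in measure when $|f|\to0$ in measure.
\end{lem}
\begin{proof}
The function $\rho=(1+|f|)^{-1}$ is invertible in $\cU$, and $\sum_j\rho f_ju^j$ converges in $L^2(\cN)$. With (N1) and (N2), this gives the first three assertions. Let $q$ be the indicator of $\{|f|\le1\}$. If $|f|\to0$ in measure, then $\|qa\|_2^2=\int q|f|^2\,d\nu\to0$. Also $\tau(1-q)\to0$, so $a^*(1-q)\to0$ in measure. Hence $a=qa+(1-q)a\to0$ in measure.
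\end{proof}

\subsection{Linear operators}
Let $X$ be a separable Fr\'echet space, $X^*$ its dual and $L(X)$ the set of its continuous linear operators. A Borel probability measure $\mu$ invariant under $T\in L(X)$ has a \emph{natural extension}. This is a system $(\Omega,\cB,\nu,\varphi)$ with the same entropy, together with a measurable map $F\colon\Omega\to X$ which has law $\mu$, generates $\cB$ and satisfies $F\circ\varphi=TF$.

We say that $X$ is \emph{of $L^1$-type} if it is isomorphic to a closed subspace of the countable product $L^1[0,1]^\N$. Separable Hilbert spaces and the spaces $\ell^p$ and $L^p[0,1]$, $1\le p\le2$, embed into $L^1[0,1]$, so they and their closed subspaces are of $L^1$-type. So are nuclear Fr\'echet spaces, which embed into countable products of separable Hilbert spaces.

\section{Positive entropy for measure-preserving systems}\label{sec:proc}

\subsection{Conditioning on a factor of small entropy}
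The first lemma provides square summable coefficients for functions which need not be integrable.

\begin{lem}\label{lem:coeff}
Let $(\Omega,\cB,\nu,\varphi)$ be a system of positive entropy. Let $\cG\subset L^0(\nu)$ generate $\cB$, and assume that some $G\in L^0(\nu)$ satisfies $|g|\le G$ for all $g\in\cG$. Then there are a factor $\cE$, a finite $\cE$-measurable function $R\ge G$ and $\xi\in L^2(\nu)$ such that the coefficients
\[
\kappa_j(g)=\E\bigl(g\,\overline{\xi\circ\varphi^j}\mid\cE\bigr),\qquad j\in\Z,
\]
defined whenever $|g|_\cE<\infty$ almost everywhere, have the following properties:
\begin{enumerate}
\item $\sum_j|\kappa_j(g)|^2\le|g|_\cE^2$;
\item $\kappa_j(g\circ\varphi)=\kappa_{j-1}(g)\circ\varphi$;
\item $\kappa_0(g)\ne0$ for some $g\in\cG$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\delta\in(0,1)$, choose $1\le t_1<t_2<\dotsb$ with $\nu(G>t_k)\le\delta^k$, and put $R=\min\{t_k\colon t_k\ge G\}$. Then $\nu(R=t_k)\le\delta^{k-1}$, so the entropy of the partition into level sets of $R$ tends to zero with $\delta$. Fix $\delta$ so that the factor $\cE$ generated by $R$ satisfies $h(\cE)<h(\cB)$. Then $\Pi=\Pi(\cE)$ is different from $\cB$, so some $g_0\in\cG$ is not $\Pi$-measurable. The function $f=g_0/R$ is bounded by $1$ and is not $\Pi$-measurable.

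Choose a finite partition $\alpha$ such that $\|f-\E(f\mid\alpha)\|_2$ is less than the distance from $f$ to $L^2(\Pi)$. Put
\[
\cF_k=\cE\vee\bigvee_{j\le k}\varphi^{-j}\alpha,\qquad
\cF_\infty=\bigvee_k\cF_k,\qquad \cF_{-\infty}=\bigcap_k\cF_k .
\]
By the choice of $\alpha$, the function $\E(f\mid\cF_\infty)$ is not $\Pi$-measurable. By Theorem~\ref{thm:pinsker}\,(1), $\E(f\mid\cF_{-\infty})$ is. The martingale convergence theorems therefore give $k$ such that
\[
\xi=\E(f\mid\cF_k)-\E(f\mid\cF_{k-1})\ne0 .
\]
The function $\xi_j=\xi\circ\varphi^j$ lies in $L^2(\cF_{k+j})\ominus L^2(\cF_{k+j-1})$. These spaces are mutually orthogonal, and their orthogonal projections commute with multiplication by $L^\infty(\cE)$. Hence $\E(\xi_i\overline{\xi_j}\mid\cE)=0$ for $i\ne j$. For the same reason $|\xi|_\cE\le|f|_\cE\le1$, and so $|\xi_j|_\cE\le1$ for all $j$.

Now (1) is the conditional Bessel inequality, and (2) follows from the invariance of $\cE$. Finally, $\int R^{-1}\kappa_0(g_0)\,d\nu=\int f\overline\xi\,d\nu=\|\xi\|_2^2>0$, which gives (3).
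\end{proof}

The next lemma removes the dependence on the factor $\cE$. We regard $f\in L^0(m)^d$ as a row and $a\in\cU^d$ as a column, and write $f(u)a=\sum_if_i(u)a_i$.

\begin{lem}\label{lem:module}
Let $a\in\cU^d$ be non-zero. There is a non-zero column $c\in L^\infty(m)^d$ such that, for every sequence $(f_n)_n$ in $L^0(m)^d$,
\[
f_n(u)a\to0\text{ in measure}\quad\Longrightarrow\quad f_nc\to0\text{ in }L^0(m).
\]
\end{lem}
\begin{proof}
The element $b=(1+\sum_ia_i^*a_i)^{-1/2}$ is invertible in $\cU$, and each $a_ib$ is a contraction. Replacing $a_i$ by $a_ib$, we may assume that $a\in\cN^d$.

Let $\Phi\colon\cN\to L^\infty(m)$ be the trace-preserving conditional expectation onto the von Neumann algebra generated by $u$, and put $\Gamma=(\Phi(a_ia_j^*))_{i,j}$. For bounded $f$,
\begin{equation}\label{eq:gram}
\|f(u)a\|_2^2=\int_\T f\,\Gamma f^*\,dm .
\end{equation}
Thus $\Gamma(\lambda)$ is positive semidefinite almost everywhere, and $\Gamma\ne0$. Let $P(\lambda)$ be the orthogonal projection onto the range of $\Gamma(\lambda)$. There is a measurable function $\gamma>0$ with $\Gamma\ge\gamma P$. By \eqref{eq:gram}, $f(u)a=(fP)(u)a$ for bounded $f$. Dividing by $1+|f|$, we obtain this identity for every $f\in L^0(m)^d$.

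Suppose that $f_n(u)a\to0$ in measure, and put
\[
f_n'=\frac{f_nP}{\max(1,|f_nP|)} .
\]
The element $f_n'(u)a$ is a contraction times $f_n(u)a$, so it tends to zero in measure by (N1). Its operator norm is at most $\sum_i\|a_i\|$. By (N2) and \eqref{eq:gram},
\[
\int_\T\gamma\,|f_n'|^2\,dm\le\|f_n'(u)a\|_2^2\to0 .
\]
Hence $f_n'\to0$ in measure, and so $f_nP\to0$ in measure. Any non-zero column of $P$ can be taken as $c$.
\end{proof}

\subsection{A spectral map for processes of positive entropy}
The following theorem is the main tool of the paper.

\begin{thm}\label{thm:spectral}
Let $(\Omega,\cB,\nu,\varphi)$ be a system, and let $g_1,\dotsc,g_d\in L^0(\nu)$ generate a factor of positive entropy. Let $\cL$ be the closed linear span in $L^0(\nu)$ of the functions $g_i\circ\varphi^n$, $1\le i\le d$, $n\in\Z$. Then there is a non-zero continuous linear map $\Theta\colon\cL\to L^0(m)$ such that
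\[
\Theta(g\circ\varphi)=z\,\Theta g\qquad\text{for all }g\in\cL .
\]
\end{thm}
\begin{proof}
We may assume that $g_1,\dotsc,g_d$ generate $\cB$. For a row $p$ of Laurent polynomials $p_i=\sum_np_{i,n}z^n$, put $g_p=\sum_{i,n}p_{i,n}\,g_i\circ\varphi^n$. Call a sequence $s=(p^{(n)})_n$ of such rows \emph{null} if $g_{p^{(n)}}\to0$ almost everywhere. For a null sequence, put
\[
W_s=\{c\in L^2(m)^d\colon p^{(n)}c\to0\text{ in measure}\}.
\]

\noindent\textbf{Claim 1.} Each $W_s$ is a closed subspace of $L^2(m)^d$.

Let $c_k\in W_s$ converge to $c$. Passing to a subsequence, we may assume convergence almost everywhere. Subspaces of $\C^d$ are closed, so the sets
\[
A_K=\{\lambda\colon c(\lambda)\in\operatorname{span}(c_1(\lambda),\dotsc,c_K(\lambda))\}
\]
increase to a set of full measure. On $A_K$ we can write $c=\sum_{k\le K}h_kc_k$ with measurable scalar functions $h_k$. Thus $p^{(n)}c\to0$ in measure on every $A_K$, and hence on $\T$.

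\smallskip
\noindent\textbf{Claim 2.} For countably many null sequences $s_k=(p^{(k,n)})_n$, the intersection $\bigcap_kW_{s_k}$ is non-zero.

The functions $G_k=\sup_n|g_{p^{(k,n)}}|$ are finite almost everywhere. By the Borel-Cantelli lemma there are numbers $\eps_k>0$ such that
\[
G=\sum_i|g_i|+\sum_k\eps_kG_k
\]
is finite almost everywhere. Apply Lemma~\ref{lem:coeff} to $\cG=\{g_1,\dotsc,g_d\}$ and this $G$. By Lemma~\ref{lem:series}, the formula $a(g)=\sum_j\kappa_j(g)u^j$ defines a linear map into $\cU$ with $a(g\circ\varphi)=u\,a(g)$. The column $a=(a(g_i))_i$ is non-zero, and $a(g_p)=p(u)a$ for every $p$.

For fixed $k$, the functions $g_{p^{(k,n)}}$ tend to zero almost everywhere and are dominated by the $\cE$-measurable function $R/\eps_k$. By conditional dominated convergence, $|g_{p^{(k,n)}}|_\cE\to0$ almost everywhere. Lemmas~\ref{lem:coeff}\,(1) and~\ref{lem:series} show that $p^{(k,n)}(u)a\to0$ in measure. So the column $c$ given by Lemma~\ref{lem:module} lies in every $W_{s_k}$.

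\smallskip
In a separable metric space, the intersection of any family of closed sets is the intersection of a countable subfamily. By the two claims, some $c\ne0$ belongs to $W_s$ for all null sequences $s$. Define $\Theta g_p=pc$. Constant null sequences show that this is well defined. A sequence tending to zero in measure has, within each subsequence, a further subsequence tending to zero almost everywhere. Hence $\Theta$ is continuous, and it extends to $\cL$. It is non-zero because $\Theta g_i=c_i$. The required identity follows from $g_p\circ\varphi=g_{zp}$.
\end{proof}

As a first application, we extend the theorem of Iwanik \cite{I} from $L^p$, $p>1$, to $L^1$ and $L^0$.

\begin{coro}
Let $(\Omega,\cB,\nu,\varphi)$ be an ergodic system of positive entropy. For any $g_1,\dotsc,g_d\in L^0(\nu)$, the functions $g_i\circ\varphi^n$, $n\in\Z$, do not span a dense subspace of $L^0(\nu)$. In particular, the Koopman operator has no finite cyclic set in $L^1(\nu)$.
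\end{coro}
\begin{proof}
Otherwise the $g_i$ generate $\cB$, and Theorem~\ref{thm:spectral} gives a non-zero map $\Theta$ defined on all of $L^0(\nu)$. Let $\eps>0$. Since $\nu$ has no atoms and $\Theta$ is continuous, there is a set $B$ of positive measure such that $[\Theta f]_m\le\eps$ for every $f$ supported in $B$. Applying this to large multiples of $f$ gives $m(\Theta f\ne0)\le\eps$.

Let $f_0,\dotsc,f_k$ be supported in $B$. By Fubini's theorem, some linear combination of the $\Theta f_j$ is non-zero almost everywhere on the union of their supports. So this union has measure at most $\eps$, and
\[
\Bigl[\Theta\Bigl(\sum_jf_j\circ\varphi^j\Bigr)\Bigr]_m=\Bigl[\sum_jz^j\,\Theta f_j\Bigr]_m\le\eps .
\]
By ergodicity, the sums $\sum_jf_j\circ\varphi^j$ are dense in $L^0(\nu)$. As $\eps$ is arbitrary, $\Theta=0$, a contradiction.
\end{proof}

\section{Positive entropy for continuous linear operators on Fr\'echet spaces}\label{sec:frechet}

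Throughout this section $X$ is a separable Fr\'echet space.

\subsection{Finite observability and asymptotic pairs}
For $T\in L(X)$ and $\psi_1,\dotsc,\psi_d\in X^*$, put
\[
M(\psi_1,\dotsc,\psi_d)=\{x\in X\colon\psi_i(T^nx)=0\text{ for all }1\le i\le d\text{ and }n\ge0\}.
\]
This is a closed invariant subspace, and it is the largest invariant subspace of $\bigcap_i\ker\psi_i$. We call $T$ \emph{finitely observable} if it is $\{0\}$ for some finite family of functionals. On a Hilbert space, this means that $T^*$ has a finite cyclic set.

\begin{lem}\label{lem:unobservable}
If $T$ is not finitely observable, then every closed subspace of finite codimension contains an infinite-dimensional closed invariant subspace.
\end{lem}
\begin{proof}
Write the subspace as $\bigcap_{i\le d}\ker\psi_i$. If $M(\psi_1,\dotsc,\psi_d)$ were finite-dimensional, we could add finitely many functionals which separate its points, and $T$ would be finitely observable.
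\end{proof}

Let $\mu$ be a Borel probability measure on $X$. By a \emph{$\mu$-spectral map} for $T$ we mean a non-zero linear map $\theta\colon X^*\to L^0(m)$ such that $\theta(\psi\circ T)=z\,\theta\psi$ for all $\psi$, and $\theta\psi_n\to0$ whenever $\psi_n\to0$ in $L^0(\mu)$.

\begin{prop}\label{prop:theta}
Let $T\in L(X)$ be finitely observable, and let $\mu$ be an invariant measure of positive entropy. Then $T$ has a $\mu$-spectral map.
\end{prop}
\begin{proof}
Choose functionals with $M(\psi_1,\dotsc,\psi_d)=\{0\}$. On the natural extension put $g_i=\psi_i\circ F$, and define $\cL$ as in Theorem~\ref{thm:spectral}. Consider the subspace
\[
Y=\{\psi\in X^*\colon\psi\circ F\in\cL\}.
\]
Pointwise convergence implies convergence in measure, so $Y$ is weak$^*$ sequentially closed. Since $X$ is separable, the polars of neighborhoods of zero are weak$^*$ metrizable. By the Krein-\v Smulian theorem \cite[IV.6.4]{S}, $Y$ is weak$^*$ closed. It contains the functionals $\psi_i\circ T^n$, which separate the points of $X$. Hence $Y=X^*$.

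In particular $g_1,\dotsc,g_d$ generate $\cB$, so Theorem~\ref{thm:spectral} applies. The map $\theta\psi=\Theta(\psi\circ F)$ has the required properties. It is non-zero because $\Theta g_i\ne0$ for some $i$.
\end{proof}

We can now give a linear version of the theorem of Blanchard, Host and Ruette.

\begin{thm}\label{thm:homoclinic}
Let $T\in L(X)$ have positive entropy. Then at least one of the following assertions holds:
\begin{enumerate}
\item there is a sequence $(x_n)_{n\in\Z}$ in $X$, not identically zero, with $Tx_n=x_{n+1}$ and $x_n\to0$ as $|n|\to\infty$;
\item every closed subspace of finite codimension contains an infinite-dimensional closed invariant subspace.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mu$ be an invariant measure of positive entropy, and assume that (2) fails. By Lemma~\ref{lem:unobservable} and Proposition~\ref{prop:theta}, there is a $\mu$-spectral map $\theta$.

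Choose compact sets $C_k$ whose union has full measure, and numbers $t_k\in(0,1]$ such that $t_kC_k$ lies within distance $1/k$ of zero. The closed absolutely convex hull $C$ of $\bigcup_kt_kC_k$ is compact. Put $\rho(x)=t_k$, where $k$ is the first index with $x\in C_k$. Then $\rho>0$ and $\rho(x)x\in C$ almost everywhere.

The map $\rho\psi\mapsto\theta\psi$ is well defined and continuous from a subspace of $L^2(\mu)$ to $L^0(m)$, so it extends to the closure of that subspace. Theorem~\ref{thm:NM} gives $w>0$ such that
\[
\Bigl|\int_\T z^nw\,\theta\psi\,dm\Bigr|\le\|w\,\theta\psi\|_2\le\|\rho\psi\|_2\le\sup_{x\in C}|\psi(x)|
\]
for all $n\in\Z$ and $\psi\in X^*$. By the Mackey-Arens and bipolar theorems there are $x_n\in C$ with
\[
\psi(x_n)=\int_\T z^nw\,\theta\psi\,dm\qquad\text{for all }\psi\in X^*.
\]
The identity $\theta(\psi\circ T)=z\,\theta\psi$ gives $Tx_n=x_{n+1}$. Some $x_n$ is non-zero because $\theta\ne0$. By the Riemann-Lebesgue lemma, $x_n\to0$ weakly as $|n|\to\infty$. On the compact set $C$ the weak and the original topologies agree.
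\end{proof}

\begin{coro}
If $T\in L(X)$ has positive entropy, then it has a closed invariant absolutely convex set different from $\{0\}$ and $X$.
\end{coro}
\begin{proof}
In case (1) of Theorem~\ref{thm:homoclinic}, take the closed absolutely convex hull of the $x_n$, which is compact. In case (2), take a non-zero closed invariant subspace of a closed hyperplane.
\end{proof}

\subsection{Invariant subspaces on spaces of $L^1$-type}
On these spaces a spectral map is given by a field of eigenvectors. The first step of the proof is a theorem of Sazonov type, and the use of stable random variables for this purpose is classical, see \cite[Chapter VI]{VTC}.

\begin{lem}\label{lem:eigen}
Let $X$ be of $L^1$-type. If $T\in L(X)$ has a $\mu$-spectral map for some Borel probability measure $\mu$, invariant or not, then the eigenvalues of $T$ contain a subset of $\T$ of positive Lebesgue measure.
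\end{lem}
\begin{proof}
Let $\theta$ be the spectral map, and write $L^1=L^1[0,1]$. For a finite rank operator $A=\sum_j\psi_j\otimes v_j$ from $X$ to $L^1$, put
\[
\widehat A(\lambda)=\sum_j(\theta\psi_j)(\lambda)\,v_j .
\]
This defines a function $\T\to L^1$ up to a null set, and it depends linearly on $A$.

Suppose that the range of $A$ consists of step functions. We can then take the $v_j$ to be disjointly supported unit vectors, so that
\[
\|Ax\|=\sum_j|\psi_j(x)|\qquad\text{and}\qquad\|\widehat A\|=\sum_j|\theta\psi_j| .
\]
Let $\zeta,\zeta_1,\zeta_2,\dotsc$ be independent rotation-invariant complex Cauchy variables of the same law. For scalars $t_j$, the sum $\sum_jt_j\zeta_j$ has the law of $(\sum_j|t_j|)\zeta$. The function $\chi(t)=\E\min(1,t|\zeta|)$ is bounded, continuous and increasing on $[0,\infty)$, and it vanishes only at $0$.

By continuity of $\theta$, for every $\eps>0$ there is $K_\eps$ such that $[\theta\psi]_m\le\eps+K_\eps[\psi]_\mu$ for all $\psi$. We apply this to $\psi=\sum_j\zeta_j\psi_j$ and take expectations. This gives
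\begin{equation}\label{eq:cauchy}
\int_\T\chi(\|\widehat A(\lambda)\|)\,dm(\lambda)\le\eps+K_\eps\int_X\chi(\|Ax\|)\,d\mu(x).
\end{equation}

Regard $X$ as a closed subspace of $(L^1)^\N$, with coordinate maps $\pi_k\colon X\to L^1$. Let $E_n$ be the conditional expectation onto the $n$-th dyadic partition of $[0,1]$. Apply \eqref{eq:cauchy} to $A=(E_n-E_{n'})\pi_k$, which tends to zero pointwise as $n,n'\to\infty$. It follows that $(\widehat{E_n\pi_k})_n$ is Cauchy in measure. Let $e_k\colon\T\to L^1$ be its limit. For $h\in(L^1)^*$ we have, with limits in measure,
\[
h\circ e_k=\lim_n\theta(h\circ E_n\circ\pi_k)=\theta(h\circ\pi_k).
\]
Put $e=(e_k)_k$. A continuous functional $\Psi$ on $(L^1)^\N$ depends on finitely many coordinates, so $\Psi\circ e=\theta(\Psi|_X)$ almost everywhere. By separability, $X$ is the intersection of the kernels of countably many such functionals. Hence $e(\lambda)\in X$ almost everywhere. By the Hahn-Banach theorem, $\psi\circ e=\theta\psi$ for every $\psi\in X^*$.

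Consequently $\psi(Te(\lambda))=\lambda\,\psi(e(\lambda))$ almost everywhere, for each $\psi$. Using a countable separating family of functionals, we obtain $Te(\lambda)=\lambda e(\lambda)$ almost everywhere. Since $\theta\ne0$, the function $e$ is non-zero on a set of positive measure.
\end{proof}

Combining these results, we obtain the main theorem. The set of eigenvalues of an operator on $X$ is analytic, so its intersection with $\T$ is Lebesgue measurable.

\begin{thm}\label{thm:main}
Let $X$ be a Fr\'echet space of $L^1$-type, and let $T\in L(X)$ have positive entropy. Then at least one of the following assertions holds:
\begin{enumerate}
\item the unimodular eigenvalues of $T$ have positive Lebesgue measure;
\item every closed subspace of finite codimension contains an infinite-dimensional closed invariant subspace.
\end{enumerate}
In particular, $T$ has a closed invariant subspace different from $\{0\}$ and $X$.
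\end{thm}
\begin{proof}
If $T$ is not finitely observable, then (2) holds by Lemma~\ref{lem:unobservable}. Otherwise (1) holds by Proposition~\ref{prop:theta} and Lemma~\ref{lem:eigen}. In case (1), $X$ is infinite-dimensional and an eigenvector spans a non-trivial invariant subspace. In case (2), consider a closed hyperplane.
\end{proof}

\begin{rem}
The last assertion also holds for real spaces of $L^1$-type. Indeed, the complexification of $T$ has positive entropy. In case (1), the real and imaginary parts of an eigenvector span a non-trivial real invariant subspace. In case (2), take a non-zero real functional $\psi$. The complex subspace $M(\psi)$ is non-zero and is the complexification of the real one.
\end{rem}

\begin{rem}
The assumption on $X$ enters only through Lemma~\ref{lem:eigen}. We do not know whether positive entropy implies a non-trivial closed invariant subspace on $c_0$, or on $\ell^p$ for $p>2$. By Theorem~\ref{thm:homoclinic}, in a counterexample the vectors whose orbits tend to zero would form a dense subspace.
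\end{rem}

\section{Positive entropy for continuous linear operators on Hilbert spaces}\label{sec:hilbert}

Throughout this section $H$ is a separable Hilbert space. We show that the subspaces in the second alternative of Theorem~\ref{thm:main} can be chosen to carry chaotic dynamics.

\subsection{Covariant sequences and distributional chaos}
A \emph{covariant sequence} for $T\in L(H)$ consists of a system $(\Omega,\cE,\nu,\varphi)$ and measurable maps $D_j\colon\Omega\to H$, $j\in\Z$, not all zero, such that almost everywhere
\[
TD_j=D_{j-1}\circ\varphi\qquad\text{and}\qquad\sum_j\|D_j\|^2<\infty .
\]

\begin{lem}\label{lem:covariant}
An operator $T\in L(H)$ has positive entropy if and only if it has a covariant sequence.
\end{lem}
\begin{proof}
Take the natural extension of a measure of positive entropy. Apply Lemma~\ref{lem:coeff} to $\cG=\{\psi\circ F\colon\|\psi\|\le1\}$ and $G=\|F\|$, and put $D_j=\E(F\,\overline{\xi\circ\varphi^j}\mid\cE)$. Then $\psi\circ D_j=\kappa_j(\psi\circ F)$. Summing assertion (1) of that lemma over an orthonormal basis of $H^*$ gives $\sum_j\|D_j\|^2\le R^2$. By assertions (2) and (3), $(D_j)_j$ is a covariant sequence on the factor $\cE$.

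Conversely, let $(D_j)_j$ be a covariant sequence. On the product with the Bernoulli shift, whose coordinates are independent signs $\eta_j$, the series
\begin{equation}\label{eq:signs}
S=\sum_{j\in\Z}\eta_jD_j
\end{equation}
converges almost surely. Composing $S$ with the product transformation gives $\sum_j\eta_{j+1}D_j\circ\varphi=TS$. So the law of $S$ is $T$-invariant, and its entropy is that of the factor generated by $S$. If this entropy were zero, $S$ would be $\cE$-measurable by Theorem~\ref{thm:pinsker}\,(2). This is impossible, since $\E(\eta_jS\mid\cE)=D_j$ is non-zero for some $j$.
\end{proof}

\begin{coro}\label{cor:iff}
Let $T\in L(H)$, and assume that $T^*$ has a finite cyclic set. Then the following assertions are equivalent:
\begin{enumerate}
\item $T$ has positive entropy;
\item the unimodular eigenvalues of $T$ have positive Lebesgue measure.
\end{enumerate}
\end{coro}
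\begin{proof}
(1)$\Rightarrow$(2). Apply Proposition~\ref{prop:theta} and Lemma~\ref{lem:eigen}.

(2)$\Rightarrow$(1). This direction is classical. The Jankov-von Neumann selection theorem gives a bounded measurable $e\colon\T\to H$, not almost everywhere zero, with $Te(\lambda)=\lambda e(\lambda)$. Its Fourier coefficients $D_j=\int z^{-j}e\,dm$ form a covariant sequence on the one-point system.
\end{proof}

The next proposition is a linear form of the theorem of Downarowicz \cite{D}. For $x\in H$, put
\[
\beta_N(x)=\frac1N\sum_{n=1}^N\min(1,\|T^nx\|).
\]
The pair $(x,0)$ is distributionally chaotic of type $2$ exactly when $\liminf_N\beta_N(x)=0<\limsup_N\beta_N(x)$. On a Banach space, one such pair makes $T$ distributionally chaotic of type $1$, see \cite[Section 5.5]{JL} and \cite[Theorem 2]{BBPW}.

\begin{prop}\label{prop:dc}
If $T\in L(H)$ has positive entropy, then it is distributionally chaotic of type $1$.
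\end{prop}
\begin{proof}
Let $S$ be as in \eqref{eq:signs}, let $A=\bigcup_{k\ge1}[(2k)!,(2k+1)!)$, and put $x=\sum_{j\in A}\eta_jD_j$. Then $T^nx=\sum_{j\in A}\eta_j\,D_{j-n}\circ\varphi^n$. If $n$ is at distance at least $L$ from $A$, then
\[
\E\min(1,\|T^nx\|)\le\E\min\Bigl(1,\Bigl(\sum_{|j|\ge L}\|D_j\|^2\Bigr)^{1/2}\Bigr),
\]
and the right side tends to zero as $L\to\infty$. Hence $\E\beta_N(x)\to0$ along $N=(2k)!$. In the same way, $\E\beta_N(S-x)\to0$ along $N=(2k+1)!$. By Fatou's lemma, almost surely
\[
\liminf_N\beta_N(x)=\liminf_N\beta_N(S-x)=0 .
\]
By Birkhoff's theorem, $\beta_N(S)$ converges almost surely, and the limit is positive with positive probability. As $\beta_N(S)\le\beta_N(x)+\beta_N(S-x)$, we then have $\limsup_N\beta_N(x)>0$.
\end{proof}

\subsection{Invariant subspaces of positive entropy}

\begin{thm}\label{thm:hilbert}
Let $T\in L(H)$ have positive entropy. Then at least one of the following assertions holds:
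\begin{enumerate}
\item the unimodular eigenvalues of $T$ have positive Lebesgue measure;
\item every closed subspace of finite codimension contains a closed invariant subspace on which $T$ has positive entropy and is distributionally chaotic of type $1$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that (2) fails. By Proposition~\ref{prop:dc}, there are $\psi_1,\dotsc,\psi_d\in H^*$ such that the restriction of $T$ to $M=M(\psi_1,\dotsc,\psi_d)$ does not have positive entropy. Let $(D_j)_j$ be a covariant sequence for $T$ on $(\Omega,\cE,\nu,\varphi)$, and put
\[
a_\psi=\sum_j(\psi\circ D_j)\,u^j\in\cU,\qquad R=1+\Bigl(\sum_j\|D_j\|^2\Bigr)^{1/2}.
\]
Then $a_{\psi\circ T}=u\,a_\psi$, and $\psi\mapsto R^{-1}a_\psi$ is a non-zero Hilbert-Schmidt operator from $H^*$ to $L^2(\cN)$.

Let $\Omega'=\Omega^\N$, with the product measure and the diagonal transformation $\varphi'$. Let $\cN'$ be its crossed product and $\cU'$ the algebra of affiliated operators. The $k$-th coordinate gives a trace-preserving embedding $a\mapsto a^{(k)}$ of $\cN$ into $\cN'$. It sends $u$ to $u$ and extends to an embedding of $\cU$ into $\cU'$.

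\smallskip
\noindent\textbf{Claim 1.} Let $b_1,\dotsc,b_r\in\cU'$ and put $a'_\psi=\sum_{k\le r}a_\psi^{(k)}b_k$. If $a'_{\psi_i}=0$ for $1\le i\le d$, then $a'_\psi=0$ for all $\psi\in H^*$.

Multiplying on the right by the invertible element $(1+\sum_kb_k^*b_k)^{-1/2}$, we may assume that all $b_k$ lie in $\cN'$. Put $\rho=\prod_{k\le r}(R^{(k)})^{-1}$. Right multiplication by $b_k$ is bounded on $L^2(\cN')$. Hence $\psi\mapsto\rho\,a'_\psi$ is a Hilbert-Schmidt operator into $L^2(\cN')=L^2(\Omega'\times\Z)$, and it is given by a kernel in $L^2(\Omega'\times\Z;H)$. Dividing the kernel by $\rho$, we obtain maps $D_j'\colon\Omega'\to H$ such that $\sum_j\|D_j'\|^2<\infty$ almost everywhere and
\[
a'_\psi=\sum_j(\psi\circ D'_j)\,u^j .
\]
By Lemma~\ref{lem:series}, the identity $a'_{\psi\circ T}=u\,a'_\psi$ gives $TD_j'=D'_{j-1}\circ\varphi'$. Moreover $a'_{\psi_i\circ T^n}=u^na'_{\psi_i}=0$, so the $D'_j$ take their values in $M$. By Lemma~\ref{lem:covariant} and the choice of $M$, they all vanish.

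\smallskip
\noindent\textbf{Claim 2.} For every $\psi\in H^*$ there is $f_\psi\in L^0(m)^d$ with $a_\psi=\sum_if_{\psi,i}(u)\,a_{\psi_i}$.

Let $v$ be the column with entries $a_\psi,a_{\psi_1},\dotsc,a_{\psi_d}$, indexed by $0,\dotsc,d$. Let $V_r$ be the matrix with columns $v^{(1)},\dotsc,v^{(r)}$, and let $Q_r$ be its range projection. The $Q_r$ increase to a projection $Q$. Put $J=\operatorname{diag}(1,0,\dotsc,0)$.

The projection $Q_r\wedge J$ has the form $\operatorname{diag}(p,0,\dotsc,0)$. The column $(p,0,\dotsc,0)$ is fixed by $Q_r$, so by (N3) it equals $V_rb$ for some $b\in(\cU')^r$. Claim 1 gives $p=0$. By (N4), $Q\wedge J=0$.

A permutation of finitely many coordinates of $\Omega'$ commutes with $\varphi'$, so it induces an automorphism of $\cN'$ fixing $u$. This automorphism permutes the columns $v^{(k)}$. It therefore fixes $Q_r$ for large $r$, and it fixes $Q$. Expand each entry of $Q$ in $L^2(\cN')$ as $\sum_jq_ju^j$. The functions $q_j$ are invariant under all such permutations, so they are constant by the Hewitt-Savage zero-one law. Thus the entries of $Q$ are bounded functions of $u$, and $Q$ is a measurable field of projections $Q(\lambda)$ on $\C^{d+1}$.

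Since $Q\wedge J=0$, the vector $(1,0,\dotsc,0)$ is outside the range of $Q(\lambda)$ for almost every $\lambda$. That is, $Q_{00}<1$ almost everywhere. Row $0$ of the identity $Qv^{(1)}=v^{(1)}$ now gives the claim, with $f_{\psi,i}=Q_{0i}/(1-Q_{00})$.

\smallskip
By Claim 2 the column $(a_{\psi_i})_{i\le d}$ is non-zero. Let $c$ be given by Lemma~\ref{lem:module}, and put $\theta\psi=f_\psi c$. By that lemma, $\theta\psi$ does not depend on the choice of $f_\psi$, and $\theta\psi\to0$ whenever $a_\psi\to0$ in measure. It follows that $\theta$ is linear and $\theta(\psi\circ T)=z\,\theta\psi$. It is non-zero because $\theta\psi_i=c_i$.

The quadratic form $\psi\mapsto\|R^{-1}a_\psi\|_2^2$ has finite trace. So it equals $\int|\psi|^2\,d\mu$ for a centered complex Gaussian measure $\mu$ on $H$. If functionals tend to zero in $L^0(\mu)$, then their variances tend to zero, and the corresponding $a_\psi$ tend to zero in measure. Thus $\theta$ is a $\mu$-spectral map, and Lemma~\ref{lem:eigen} gives (1).
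\end{proof}

We close with two examples which show that neither alternative in Theorems~\ref{thm:homoclinic}, \ref{thm:main} and~\ref{thm:hilbert} can be omitted.

\begin{exam}
Let $T$ be twice the backward shift on $\ell^2(\N)$. Every point of $\T$ is an eigenvalue and $T^*$ is cyclic, so $T$ has positive entropy by Corollary~\ref{cor:iff}. The kernel of the first coordinate contains no non-zero invariant subspace.
\end{exam}

\begin{exam}\label{ex:unbounded}
For $j\in\Z/2^k\Z$, let $|j|$ be the distance from $j$ to $0$ in this cycle, and put $w_k(j)=8^k2^{-|j|}$. Let $H$ be the Hilbert space of families $y=(y_k)_{k\ge0}$ of functions on $\Z\times\Z/2^k\Z$ such that
\begin{gather*}
y_k(n,j)=y_{k+1}(n,j)+y_{k+1}(n,j+2^k),\\
\|y\|^2=\sum_{k,n,j}\frac{w_k(j)^2}{1+n^2}\,|y_k(n,j)|^2<\infty .
\end{gather*}
The formula $(Ty)_k(n,j)=y_k(n+1,j-1)$ defines a bounded invertible operator on $H$.

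Let $(\eta_n)_{n\in\Z}$ be independent signs, and let $\omega$ be an independent Haar-distributed dyadic integer. Put $F_k(n,j)=\eta_n$ if $\omega\equiv j\pmod{2^k}$, and $F_k(n,j)=0$ otherwise. The probability that $w_k(\omega\bmod 2^k)>2^{-k}$ is at most $8k2^{-k}$, so $F\in H$ almost surely. The map $F$ is injective, and it intertwines the product of the Bernoulli shift and the odometer with $T$. Hence $T$ has an invariant measure of entropy $\log2$.

Let $y\in H$ be non-zero, say $|y_l(n,j)|=c>0$. For every $k>l$ there is $j'$ with $|y_k(n,j')|\ge2^{-k}c$. Choose $0\le t<2^k$ with $j'+t\equiv0\pmod{2^k}$. Then
\[
\|T^ty\|\ge\frac{4^kc}{1+|n|+2^k},
\]
and the right side tends to infinity with $k$. Thus every non-zero orbit is unbounded. In particular, $T$ has no unimodular eigenvalue and no pair of distinct asymptotic points. Nevertheless, by Theorem~\ref{thm:hilbert}, every closed subspace of finite codimension contains a closed invariant subspace of positive entropy.
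\end{exam}

\end{document}
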